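\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\bits}{bits}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{Sharp deep neural network expression rates\\ for optimal stopping problems}
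\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonon showed that value functions of $d$-dimensional optimal stopping problems can be approximated within $\eps$ in $L^2$ by ReLU networks of size $\kappa d^{\fq}\eps^{-\fr}$. His exponent $\fr$ grows exponentially with the number $T$ of periods. Under weaker hypotheses, and in a weighted uniform norm on $\R^d$, we obtain the exponent $\max(2,\fa)$, where $\fa$ is an explicit function of the parameters in the hypotheses. It is optimal among all networks if $\fa\ge2$, and among networks of polylogarithmic depth in every case. For standard Bermudan options in exponential L\'evy models it equals $2$ for every $T$. For these options, and whenever payoffs and transitions have small branching programs, we then show that deeper networks beat this Monte Carlo rate: up to logarithms, the exponent $4/3$ suffices for every $T$, whereas an exponent below $1$ is impossible in general.
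\end{abstract}

\section{Introduction}
Neural networks are widely used to price options with early exercise on many assets; see, e.g., \cite{BCJ}. Their approximation error is the subject of expression rate bounds. For European options, bounds that are polynomial in the dimension $d$ and the inverse accuracy $\eps^{-1}$ were proved in \cite{GHJW,GS}, and uniform estimates appear in \cite{GGJKS,GS}. In particular, \cite{GS} obtains the order $\eps^{-2}$ for standard European options in exponential L\'evy models.

For optimal stopping with $T$ periods the basic result is due to Gonon \cite[Theorems 3.4 and 3.8]{G}: networks of size $\kappa d^{\fq}\eps^{-\fr}$ achieve $L^2$-error $\eps$. Already in the basic framework of that paper, the backward induction produces exponents with $\fr_t\ge12\fr_{t+1}+8$, so that $\fr>10^{10}$ for $T=10$. The refined framework also imposes a side condition that tightens as $T$ grows. Later polynomial bounds concern dual martingales \cite{YW1}, optimal switching \cite{YW2} and discounted Bellman equations \cite{JKK}. We know of no earlier work that identifies the correct exponent for optimal stopping.

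This article studies that exponent for fixed but arbitrary $T$. Theorem~\ref{thm:upper} removes the side condition, weakens the moment hypotheses, replaces the $L^2$-error by a weighted uniform error, and gives the exponent
\begin{equation}\label{eq:intro}
\fr_*=\max\{2,\ \alpha',\ \alpha(1+\zeta)^{T-1}\}.
\end{equation}
Here $\eps^{-\alpha'}$ and $\eps^{-\alpha}$ are the sizes of the networks approximating payoffs and transitions, and $\eps^{-\zeta}$ bounds the Lipschitz constants of the latter. If the transitions are approximated only on slowly growing cubes, the last entry needs an explicit correction. Theorem~\ref{thm:lower} shows that $\fr_*$, including this correction, is optimal. When the entry $2$ alone attains the maximum, the lower bound requires a restriction on the depth or the precision of the networks.

It is natural to ask whether this restriction is an artefact of the proof. For the standard models it is not: Theorem~\ref{thm:deep} gives the exponent $4/3$ for every $T$. The networks involved are very deep and have very long weights, so this is a statement about expressivity and not a practical method. We do not determine the optimal exponent for unrestricted networks in this regime. It lies in $[1,4/3]$ for the models of Theorem~\ref{thm:deep}, and in $[1,2]$ in general. Throughout, $\kappa$ may depend on $T$.

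The proofs draw on several known ideas. As in \cite{GHJW,G}, networks are obtained by freezing the samples of an estimator. Ours is a multilevel estimator \cite{H,Gi}. For the simulation of a single value, recursive multilevel estimators of cost close to $\eps^{-2}$ are given in \cite{ZWBG,SW}. Medians of independent copies and over shifted grids come from \cite{JVV} and \cite{LSYZ}, and digit extraction and pattern counting from \cite{BMM,BHLM}. Lemma~\ref{lem:spectrum} adapts the spectral argument of \cite{LWW}. Lemma~\ref{lem:pack} rests on classical residue arithmetic \cite[Section 4.3.2]{K}, with a square-root trade-off similar to that of the inner product protocol in \cite{AW}.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} states the results and applies them to exponential L\'evy models. The main proofs are collected in Section~\ref{sec:proofs}.

\subsection{Notation}
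We fix $T\in\N$. The Euclidean norm is $\|x\|$, and $\br x=1+\|x\|$. For a random variable, $\|\cdot\|_2$ is the $L^2$-norm. For a finite set $S$, the space $L^2(S)$ refers to the uniform distribution. Lipschitz constants of functions of two vectors are taken with respect to $\|x-x'\|+\|y-y'\|$. The letter $C$ denotes constants that may depend on $T$ and on the constants in the assumptions, but on nothing else.

\section{Preliminaries}\label{sec:prelim}
\subsection{The optimal stopping problem}
For $d\in\N$ let $X^d_{t+1}=f^d_t(X^d_t,Y^d_t)$, $0\le t<T$. The maps $f^d_t\colon\R^d\times\R^d\to\R^d$ are measurable, and $X^d_0,Y^d_0,\dots,Y^d_{T-1}$ are independent. Given payoffs $g_d(t,\cdot)\colon\R^d\to\R$, the value function $V_d$ and the continuation value $Q_d$ are defined by $V_d(T,\cdot)=g_d(T,\cdot)$ and
\begin{equation}\label{eq:dp}
Q_d(t,x)=\E[V_d(t+1,f^d_t(x,Y^d_t))],\qquad V_d(t,x)=\max\{g_d(t,x),Q_d(t,x)\}.
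\end{equation}
Under our assumptions these are finite for all $x$, and $V_d(t,x)$ is the largest expected payoff attainable by stopping the chain started from $x$ at time $t$. We call the collection $(f^d_t,Y^d_t,g_d)_{d,t}$ a \emph{model}.

\subsection{Deep neural networks}
Let $\varrho(x)=\max(x,0)$, applied componentwise. A network of depth $L$ is a map $\mathcal W_L\circ\varrho\circ\dots\circ\varrho\circ\mathcal W_1$ with affine $\mathcal W_\ell$. As in \cite{G}, its size is the number of non-zero weights and biases. We write $\fs(\phi)=\size(\phi)+\dep(\phi)$. A network with a vanishing weight matrix is constant, so in constructions we may assume $\dep(\phi)\le\max(\size(\phi),1)$. Let $\bits(\phi)\in\N\cup\{\infty\}$ be the least $n$ such that all parameters lie in $2^{-n}\Z\cap[-2^n,2^n]$.

A family $(\phi_{\eps,d,t})$ has \emph{polylogarithmic depth} if $\dep(\phi_{\eps,d,t})\le(2d\log(e/\eps))^{c'}$ for some constant $c'$. It has \emph{polylogarithmic precision} if such a bound holds for $\bits(\phi_{\eps,d,t})$.

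\section{Expression Rates for Optimal Stopping Problems}\label{sec:main}
\subsection{Framework}
Fix real numbers $k>1$, $p\in[0,k]$, $c\ge1$, $\beta>0$ and $q,\bar q,\alpha,\alpha',\zeta\ge0$. The following conditions are required for all $d$, $t$ and $\eps\in(0,1]$.

\begin{assumption}[Dynamics]\label{ass:X}
We have $\E\|Y^d_t\|^{2k}\le cd^q$ and $\E\|f^d_t(x,Y^d_t)\|^{2k}\le cd^{\bar q}(1+\|x\|^{2k})$ for all $x\in\R^d$. There are networks $\eta_{\eps,d,t}$ with $\size(\eta_{\eps,d,t})\le cd^q\eps^{-\alpha}$, $\Lip(\eta_{\eps,d,t})\le cd^q\eps^{-\zeta}$ and
\[
\|f^d_t(x,y)-\eta_{\eps,d,t}(x,y)\|\le\eps cd^q(1+\|x\|^p+\|y\|^p),\qquad x,y\in[-\eps^{-\beta},\eps^{-\beta}]^d.
\]
\end{assumption}

\begin{assumption}[Payoffs]\label{ass:g}
We have $|g_d(t,0)|\le cd^q$. There are networks $\phi_{\eps,d,t}$ with $\size(\phi_{\eps,d,t})\le cd^q\eps^{-\alpha'}$, $\Lip(\phi_{\eps,d,t})\le cd^q$ and
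\[
|g_d(t,x)-\phi_{\eps,d,t}(x)|\le\eps cd^q(1+\|x\|^p),\qquad x\in\R^d.
\]
\end{assumption}

The main theorem of \cite{G} assumes these conditions with $k=m\max(p,2)$, $m\in\N$. It further requires a bound on $f^d_t(0,0)$, a linear growth bound of order $\eps^{-\theta}$ on $\eta_{\eps,d,t}$, and the side condition $\zeta<\min(1,\beta m-\theta)/(T-1)$. None of these three is needed here.

To define the exponent, set for $s\in[0,1]$ and $j\ge0$
\[
\sigma_0(s)=1-s\frac{k-p}{k-1},\qquad e_j(s)=\max\Big\{\sigma_j(s),\frac{s}{\beta(k-1)}\Big\},\qquad \sigma_{j+1}(s)=\sigma_j(s)+\zeta e_j(s).
\]
By induction these functions are convex, so $\Lambda_j:=\max_se_j(s)=\max\{e_j(0),e_j(1)\}$. Note that $1\le\Lambda_j\le\Lambda_{j+1}$. Put
\[
\Lambda=\Lambda_{T-1},\qquad \fa=\max\{\alpha',\alpha\Lambda\},\qquad \fr_*=\max\{2,\fa\}.
\]
If $\beta(k-1)\ge1$, then $e_j(1)\le e_j(0)=(1+\zeta)^j$ and we recover \eqref{eq:intro}.

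\subsection{The optimal exponent}
\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{ass:X} and \ref{ass:g} hold. Put $\nu=0$ if $\fa<2$, $\nu=1$ if $\fa>2$, and $\nu=3T+1$ if $\fa=2$. Then there are constants $\kappa,\fq$ and networks $\psi_{\eps,d,t}$ such that for all $\eps\in(0,1]$, $d\in\N$ and $t\in\{0,\dots,T\}$
\[
\size(\psi_{\eps,d,t})\le\kappa d^{\fq}\eps^{-\fr_*}\log(e/\eps)^\nu
\]
and
\begin{equation}\label{eq:unif}
|V_d(t,x)-\psi_{\eps,d,t}(x)|\le\eps\br x^k\qquad\text{for all }x\in\R^d.
\end{equation}
The same holds for $Q_d(t,\cdot)$, $t<T$. If $(\eta_{\eps,d,t})$ and $(\phi_{\eps,d,t})$ have polylogarithmic depth, then so does $(\psi_{\eps,d,t})$. If one uses $\nu=3T+1$ in all three cases, one may take
\begin{equation}\label{eq:q}
\fq=4+q+3\fr_*(q+\bar qT)+\alpha q',\qquad q'=q\sum_{j=0}^T(1+\zeta)^j.
\end{equation}
\end{theorem}

For comparison with \cite{G}, let $\rho^d$ be probability measures with $\int\|x\|^{2k}\rho^d(dx)\le cd^q$. We say that a family $(\psi_{\eps,d,t})$ \emph{has exponent $\fr$} if there are $\kappa,\fq$ such that for all $\eps,d,t$
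\[
\size(\psi_{\eps,d,t})\le\kappa d^{\fq}\eps^{-\fr},\qquad\|V_d(t,\cdot)-\psi_{\eps,d,t}\|_{L^2(\rho^d)}\le\eps.
\]

\begin{corollary}\label{cor:L2}
Under Assumptions~\ref{ass:X} and \ref{ass:g} there is a family with exponent $\fr_*$ if $\fa\ne2$, and one with any prescribed exponent above $2$ if $\fa=2$.
\end{corollary}

\begin{theorem}\label{thm:lower}
Fix any admissible $T,k,p,\alpha,\alpha',\beta,\zeta$. For each of the following statements there are constants $c,q,\bar q$, a model satisfying Assumptions~\ref{ass:X} and \ref{ass:g}, and measures $\rho^d$ as above, for which it holds.
\begin{itemize}
\item[(i)] No family of networks has exponent less than $\max\{1,\fa\}$.
\item[(ii)] The families $(\eta_{\eps,d,t})$ and $(\phi_{\eps,d,t})$ have bounded depth, and no family of polylogarithmic depth or polylogarithmic precision has exponent less than $\fr_*$.
\end{itemize}
\end{theorem}

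These models satisfy $f^d_t(0,0)=0$ and $\|\eta_{\eps,d,t}(x,y)\|\le2(\|x\|+\|y\|)$. Hence the lower bounds also apply within the smaller class considered in \cite{G}.

\subsection{Beyond the Monte Carlo exponent}
A \emph{program} of width $\omega$ and length $\lambda\ge1$ on inputs $x\in\{0,1\}^m$ starts in the state $1\in\{1,\dots,\omega\}$. In step $j=1,\dots,\lambda$ it reads a prescribed bit $x_{i_j}$ and moves to a state determined by $j$, this bit and the current state. Its output bit is a function of the final state. This is the usual notion of an oblivious branching program. If the input bits of a program are themselves computed by programs, then composition multiplies widths and lengths.

We use the following known fact. Consider the sum of $m$ integers with $m$ binary digits, the product or comparison of two such integers, and the recovery of an integer from its residues modulo primes of size $O(m)$. Each output digit has a program of width and length polynomial in $m$. Indeed, these operations have Boolean circuits of logarithmic depth (see \cite{HAB}), and such circuits have programs of width $5$ and polynomial length \cite{Ba}. Maxima and minima of $m$ integers are then also covered, by keeping the best index so far in the state.

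Let $\D_n=2^{-n}\Z\cap[-2^n,2^n)$. By the \emph{digits} of $x\in\D_n$ we mean the $2n+1$ binary digits of $2^nx+4^n$.

\begin{assumption}[Arithmetic complexity]\label{ass:bp}
For all $d,n,t$ there are maps $\tilde f\colon\D_n^d\times\D_n^d\to\D_n^d$ and $\tilde g\colon\D_n^d\to\D_n$ whose output digits are computed from the input digits by programs of width and length at most $(2dn)^c$. Each coordinate of $\tilde f$ or $\tilde g$ is within $2^{1-n}$ of the corresponding coordinate of $f^d_t$ or $g_d(t,\cdot)$, whenever the latter lies in $[-2^{n-1},2^{n-1}]$.
\end{assumption}

This places no restriction on the law of the noise.

\begin{theorem}\label{thm:deep}
Let Assumptions~\ref{ass:X}, \ref{ass:g} and \ref{ass:bp} hold. Then there are $\kappa,\fq$ and networks satisfying \eqref{eq:unif} with
\[
\size(\psi_{\eps,d,t})\le\kappa d^{\fq}\eps^{-4/3}\log(e/\eps)^\kappa
\]
for all $\eps,d,t$. The same holds for $Q_d(t,\cdot)$, $t<T$.
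\end{theorem}

\subsection{Exponential L\'evy models}
Let $X^d_{t,i}=X^d_{0,i}\exp(L^d_{t,i})$, where $L^d$ is a L\'evy process. By a \emph{standard payoff} we mean a discounted call or put with fixed strike on the maximum, the minimum, or a basket with bounded weights. Whereas \cite[Corollary 3.10]{G} needs exponential moments of order at least $4(T+1)$, any order above $2$ is now enough.

\begin{corollary}\label{cor:levy}
Suppose that $\sup_{d,i}\E\exp(2kL^d_{1,i})<\infty$ for some $k>1$ and that the payoff is standard. For every $T$, the bound \eqref{eq:unif} is achieved
\begin{itemize}
\item[(i)] with polylogarithmic depth and size $\kappa d^{\fq}\eps^{-2}$;
\item[(ii)] with size $\kappa d^{\fq}\eps^{-2}\log(e/\eps)^{3T+1}$, where $\fq$ does not depend on $T$;
\item[(iii)] with size $\kappa d^{\fq}\eps^{-4/3}\log(e/\eps)^\kappa$.
\end{itemize}
\end{corollary}
\begin{proof}
Standard payoffs are networks of size polynomial in $d$ (cf.\ \cite[Example 3.3]{G}), so we take $p=\alpha'=0$. The transition is $f^d_t(x,y)=(x_iy_i)_i$, with $Y^d_{t,i}=\exp(L^d_{t+1,i}-L^d_{t,i})$. Minkowski's inequality gives $\E\|f^d_t(x,Y^d_t)\|^{2k}\le C\|x\|^{2k}$ and $\E\|Y^d_t\|^{2k}\le Cd^k$. By \cite[Lemma 4.1]{G}, multiplication on $[-\eps^{-1},\eps^{-1}]^2$ is approximated within $\eps$ by a network of size $C\log(e/\eps)$ and Lipschitz constant $C/\eps$. Thus Assumption~\ref{ass:X} holds with $\beta=\zeta=1$, $\bar q=0$, any $\alpha>0$, and $q$ independent of $T$ and $\alpha$. Choosing $\alpha$ with $\alpha\Lambda<2$ and $\alpha q'\le1$ gives (i) and (ii). Assumption~\ref{ass:bp} follows from the facts preceding it, after rounding strike, weights and discount factors to $O(n+\log d)$ digits. This gives (iii).
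\end{proof}

The next result shows that (i) is sharp. It also shows that the gain in (iii) requires both large depth and high precision.

\begin{proposition}\label{prop:levy}
There are exponential L\'evy martingales as in Corollary~\ref{cor:levy}, and measures $\rho^d$ on $[0,31]^d$, such that the following holds for the basket put $g_d(t,x)=\varrho(4-\frac1d\sum_ix_i)$. Every family of networks has exponent at least $1$. Every family of polylogarithmic depth or precision has exponent at least $2$.
\end{proposition}

\section{Proofs}\label{sec:proofs}
Section~\ref{sec:aux} provides network operations and a continuity estimate for the value function. Section~\ref{sec:ml} constructs the estimator behind both upper bounds, which are proved in Sections~\ref{sec:upper} and \ref{sec:deep}. Section~\ref{sec:lower} treats the lower bounds. Until then we fix $d$ and write $f_t,g_t,V_t,Q_t,Y_t$.

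\subsection{Auxiliary results}\label{sec:aux}
The following operations are standard; cf.\ \cite{PV,BMM}.

\begin{lemma}\label{lem:calc}
Let $\phi_1,\dots,\phi_J$ be networks.
\begin{itemize}
\item[(i)] Their composition, if defined, has $\fs\le4\sum_i\fs(\phi_i)$, and depths add. Fixing some inputs of a network does not increase $\fs$.
\item[(ii)] If they are scalar with a common input, then any linear combination has $\fs\le C\sum_i\fs(\phi_i)$, and $(\phi_1,\dots,\phi_J)$ has $\fs\le CJ\max_i\fs(\phi_i)$. Both have depth at most $1+\max_i\dep(\phi_i)$.
\item[(iii)] Sorting $J$ numbers, and hence taking their maximum or median, requires only $\fs\le CJ^2$ and depth $CJ$.
\item[(iv)] Let $\tau\in(0,1]$, and consider inputs $y\in[0,2^J)$ with fractional part $\{y\}\le1-\tau$. Then $\{y\}$ is computed with $\fs\le CJ$. All binary digits of $\lfloor y\rfloor$ are computed with $\fs\le CJ^2$ and depth $CJ$.
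\end{itemize}
\end{lemma}
\begin{proof}
For (i), insert $y=\varrho(y)-\varrho(-y)$ between consecutive networks. Fixed inputs are absorbed into the first bias. For (ii), run the networks side by side. When one ends, add its output to a running sum carried by two neurons, or carry that output by two neurons of its own. For (iii), use the $J$ rounds of odd--even transposition sort. For (iv), replace $y$ by $y-2^i1_{\{y\ge2^i\}}$ for $i=J-1,\dots,0$. On the admitted inputs the indicator equals $\varrho((y-2^i)/\tau+1)-\varrho((y-2^i)/\tau)$.
\end{proof}

Set
\[
A=d^{q+\bar qT},\quad b=\max\{2^{1/\beta},12\cdot2^pc\}d^q,\quad K_0=1,\quad K_{j+1}=(bK_j)^{1+\zeta},\quad K=K_T.
\]
Then $K\ge d^q$ and $bK\le Cd^{q'}$. Let $\delta\in(0,1]$ and $R\ge1$ satisfy $2R\le\delta^{-\beta}$, and let $x,x',y,y'$ have norm at most $2R$. Comparison with $\eta_{\delta,d,t}$ gives
\begin{equation}\label{eq:fmod}
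\|f_t(x,y)-f_t(x',y')\|\le\tfrac b2\delta R^p+cd^q\delta^{-\zeta}(\|x-x'\|+\|y-y'\|).
\end{equation}

We propagate errors through the continuity of $V_t$ itself, and not through Lipschitz constants of its approximations. This is why no restriction on $\zeta$ arises.

\begin{lemma}\label{lem:stab}
There is $M\in[1,CA^{3/2}]$ such that each $U\in\{g_t,V_t,Q_t\}$ satisfies $|U(x)|\le M\br x$. Moreover, if $\eps\in(0,1]$, $\br x\le R\le\eps^{-1/(k-1)}$ and $\|x-x'\|\le K^{-1}\eps^{\Lambda_{T-t}}R^p$, then
\[
|U(x)-U(x')|\le CA^{3/2}\eps R^k.
\]
\end{lemma}
\begin{proof}
As a pointwise limit of the $\phi_{\eps,d,t}$, the function $g_t$ is $cd^q$-Lipschitz, so $|g_t(x)|\le cd^q\br x$. Start chains $X$ and $X'$ from $x$ and $x'$ at time $t$, with the same noise. By \eqref{eq:dp} and induction,
\begin{equation}\label{eq:path}
|U(x)|\le cd^q\sum_{u=t}^T\E\br{X_u},\qquad|U(x)-U(x')|\le cd^q\sum_{u=t}^T\E\|X_u-X'_u\|.
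\end{equation}
Iterating the moment bound gives $\E\br{X_u}^{2k}\le CA\br x^{2k}$, which proves the first claim.

Let $Z$ be the maximum of $R$ and all $\br{X_u}$ and $\|Y_u\|$, $u\ge t$. Define $Z'$ likewise from $X'$. Since $\|x-x'\|\le\eps R^k\le R$, we have $\E\max(Z,Z')^k\le CA^{1/2}R^k$. By \eqref{eq:path} it suffices to prove, path by path, that
\begin{equation}\label{eq:pathwise}
\|X_u-X'_u\|\le2\eps\max(Z,Z')^k.
\end{equation}
If $\eps Z^{k-1}>1$, this follows from $\|X_u-X_u'\|\le Z+Z'$. Otherwise write $Z=\eps^{-s/(k-1)}$ with $s\in[0,1]$. For all $j$,
\begin{equation}\label{eq:small}
\eps^{\sigma_j(s)}Z^p\le\eps^{\sigma_0(s)}Z^p=\eps Z^k\le Z.
\end{equation}
We claim that $\|X_{T-j}-X'_{T-j}\|\le K_j^{-1}\eps^{\sigma_j(s)}Z^p$ for $j=T-t,\dots,0$. For $j=T-t$ this holds because $\sigma_j(s)\le\Lambda_j$. Suppose it holds for $j+1$. By \eqref{eq:small}, both states at time $T-j-1$ have norm at most $2Z$. The number $\delta=\eps^{e_j(s)}/(bK_j)$ satisfies $\delta^{-\beta}\ge2Z$. So \eqref{eq:fmod} bounds the next distance by
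\[
\frac{\eps^{e_j(s)}Z^p}{2K_j}+\frac{cd^q(bK_j)^\zeta}{K_{j+1}}\,\eps^{\sigma_{j+1}(s)-\zeta e_j(s)}Z^p\le\frac{\eps^{\sigma_j(s)}Z^p}{K_j}.
\]
The claim and \eqref{eq:small} give \eqref{eq:pathwise}.
\end{proof}

\subsection{A multilevel estimator}\label{sec:ml}
Put $\eps_\ell=2^{-\ell}$, $R_\ell=\eps_\ell^{-1/(k-1)}$ and $\delta_\ell=\eps_\ell^\Lambda/(bK)$. Then $\delta_\ell^{-\beta}\ge2R_\ell$ for $\ell\ge0$. Let $\chi_\ell$ be the projection of $\R$ onto $[-\lceil MR_\ell\rceil,\lceil MR_\ell\rceil]$. For $U$ as in Lemma~\ref{lem:stab}, $u\in\R$ and $R\ge\br x$,
\begin{equation}\label{eq:clip}
|\chi_\ell(u)-U(x)|\le\begin{cases}|u-U(x)|&\text{if }R\le R_\ell,\\3M\eps_\ell R^k&\text{if }R>R_\ell.\end{cases}
\end{equation}

Fix $L\in\N$. Suppose that for $0\le\ell\le L$ we are given measurable maps $F_{t,\ell}$ and $G_{t,\ell}$ with
\begin{align}
\|F_{t,\ell}(x,y)-f_t(x,y)\|&\le K^{-1}\eps_\ell^\Lambda R^p&&\text{if }R:=\max\{\br x,\|y\|,\br{f_t(x,y)}\}\le R_\ell,\label{eq:F}\\
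|G_{t,\ell}(x)-g_t(x)|&\le2cd^q\eps_\ell\br x^k&&\text{if }\br x\le R_\ell.\label{eq:G}
\end{align}
Let $N_j$ be the least power of two that is at least $4^j(j+1)^2$. Let $\mu_t$ be the law of $Y_t$, and let $Y_t^{j,i}$ be further independent variables with law $\mu_t$. For each $\ell$ choose a starting level $\ell^\circ\in\{-1,\dots,\ell\}$. Define random functions by $\Psi_{T,\ell}=\chi_\ell\circ G_{T,\ell}$ and, for $t<T$,
\begin{equation}\label{eq:ml}
\begin{aligned}
H_{t,\ell}&=\chi_\ell\circ\Psi_{t+1,\ell}\circ F_{t,\ell},\qquad H_{t,-1}=0,\\
\Gamma_{t,\ell}(x)&=\int H_{t,\ell^\circ}(x,y)\,\mu_t(dy)+\sum_{j=\ell^\circ+1}^{\ell}\frac1{N_{\ell-j}}\sum_{i=1}^{N_{\ell-j}}(H_{t,j}-H_{t,j-1})(x,Y_t^{j,i}),\\
\Psi_{t,\ell}&=\max\{\chi_\ell\circ G_{t,\ell},\Gamma_{t,\ell}\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ml}
Both $\|\Psi_{t,\ell}(x)-V_t(x)\|_2$ and $\|\Gamma_{t,\ell}(x)-Q_t(x)\|_2$ are at most $CA^3\eps_\ell\br x^k$.
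\end{lemma}
\begin{proof}
By \eqref{eq:clip} and \eqref{eq:G}, $|\chi_\ell(G_{t,\ell}(x))-g_t(x)|\le CA^2\eps_\ell\br x^k$ for all $x$. Suppose that the error of $\Psi_{t+1,\ell}(x)$ is at most $E_{t+1}\eps_\ell\br x^k$ for all $\ell$ and $x$. This is true with $E_T=CA^2$.

Fix $x$, put $z=f_t(x,Y_t)$ and $z'=F_{t,\ell}(x,Y_t)$, and let $R$ be as in \eqref{eq:F} with $y=Y_t$. On $\{R\le R_\ell\}$ we have $\br{z'}\le\br z+R/K$. There, \eqref{eq:clip} and Lemma~\ref{lem:stab} yield
\[
|H_{t,\ell}(x,Y_t)-V_{t+1}(z)|\le|\Psi_{t+1,\ell}(z')-V_{t+1}(z')|+CA^{3/2}\eps_\ell R^k.
\]
On $\{R>R_\ell\}$ the last term alone is a bound. The moment hypotheses and $K\ge d^q$ give
\[
\|R^k\|_2\le CA^{1/2}\br x^k,\qquad\|(\br z+R/K)^k\|_2\le Cd^{\bar q/2}\br x^k.
\]
Since $\Psi_{t+1,\ell}$ is independent of $Y_t$, we obtain
\[
\|H_{t,\ell}(x,Y_t)-V_{t+1}(z)\|_2\le E'\eps_\ell\br x^k,\qquad E'=C(d^{\bar q/2}E_{t+1}+A^2).
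\]
By the growth of $V_{t+1}$ this also holds for $\ell=-1$.

Condition on the samples with time index above $t$. Then $\Gamma_{t,\ell}(x)$ is a sum of independent terms and has mean $\int H_{t,\ell}(x,y)\mu_t(dy)$. This mean is within $E'\eps_\ell\br x^k$ of $Q_t(x)$ in $L^2$. The expected conditional variance is at most
\[
\sum_{j=0}^\ell\frac{(3E'\eps_j\br x^k)^2}{N_{\ell-j}}\le(4E'\eps_\ell\br x^k)^2.
\]
Hence both errors at time $t$ obey the inductive bound with $E_t=C(d^{\bar q/2}E_{t+1}+A^2)$. Iterating gives $E_t\le CA^3$.
\end{proof}

Let $n$ be the least integer with
\begin{equation}\label{eq:n}
2^n\ge4MR_L,\qquad2^{1-n}\sqrt d\le\min\{\delta_L^{1+\zeta},K^{-1}\eps_L^{\Lambda_T}\}.
\end{equation}
Then $L\le n\le C(L+\log2d)$. The next lemma turns the mean-square bound into a uniform one.

\begin{lemma}\label{lem:derand}
Let $(\Phi,U)$ be $(\Psi_{t,L},V_t)$ or $(\Gamma_{t,L},Q_t)$. Suppose that for every realization of $\Phi$ some network with $\fs\le S$ and depth at most $\Delta$ maps the digits of each $x\in\D_n^d$ to $\Phi(x)$. Then there is a network $\psi$ with $\fs(\psi)\le Cd^2n(S+dn)$, $\dep(\psi)\le\Delta+Cdn$ and
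\[
|\psi(x)-U(x)|\le CA^3\eps_L\br x^k,\qquad x\in\R^d.
\]
\end{lemma}
\begin{proof}
At a given point, $|\Phi-U|$ exceeds twice the bound of Lemma~\ref{lem:ml} with probability at most $1/4$. By Hoeffding's inequality, the median of an odd number $J$ of independent copies does so with probability at most $e^{-J/8}$. As $|\D_n^d|=2^{(2n+1)d}$, there is $J\le Cdn$ for which some realization $\Theta$ of the median is accurate on all of $\D_n^d$. As a network on digits, it has $\fs(\Theta)\le C(JS+J^2)$.

Let $\tau=1/(2d+1)$. For $j=0,\dots,2d$, apply Lemma~\ref{lem:calc}(iv) to the $d$ numbers $2^nx_i+4^n+j\tau$ and feed the resulting digits into $\Theta$. Let $\psi$ be $\chi_L$ applied to the median of the $2d+1$ outputs. The size and depth bounds follow from Lemma~\ref{lem:calc}.

Let $\br x\le R_L$. For each coordinate, at most one $j$ produces a fractional part above $1-\tau$. So for at least $d+1$ values of $j$, the network $\Theta$ receives the digits of a point of $\D_n^d$ within $2^{-n}\sqrt d$ of $x$. By \eqref{eq:n} and Lemma~\ref{lem:stab} with $R=\br x$, these outputs are within $CA^3\eps_L\br x^k$ of $U(x)$. The same is then true of the median. Now \eqref{eq:clip} gives the error bound, both here and for $\br x>R_L$.
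\end{proof}

Given $\eps$, we take the least $L$ for which this error is at most $\eps\br x^k$. Then
\begin{equation}\label{eq:L}
2^L\le CA^3/\eps,\qquad n\le C\log(2d)\log(e/\eps).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:L2}}\label{sec:upper}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{1. Choice of $F$ and $G$.} Let $\pi_\ell$ be the rounding map onto a finite grid such that $\|\pi_\ell(y)-y\|\le\delta_\ell^{1+\zeta}$ for $\|y\|\le R_\ell$. It can be chosen with at most $2^{D(\ell+1)}$ values, where $D=Cd^2\ge2$. Set
\[
F_{t,\ell}(x,y)=\eta_{\delta_\ell,d,t}(x,\pi_\ell(y)),\qquad G_{t,\ell}=\phi_{\eps_\ell,d,t}.
\]
The error in \eqref{eq:F} is at most $4cd^q\delta_\ell R^p\le b\delta_\ell R^p$, so \eqref{eq:F} holds. Condition \eqref{eq:G} holds because $p\le k$. Both $F_{t,\ell}(\cdot,y)$ and $G_{t,\ell}$ are networks with $\fs\le B2^{\fa\ell}$, where $B=Cd^{q+\alpha q'}$.

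\textbf{2. A recursion for the size.} We use either $\ell^\circ=-1$ or $\ell^\circ=\lfloor\ell/D\rfloor-1$. In the second case the integral in \eqref{eq:ml} is a linear combination of at most $2^\ell\le N_{\ell-\ell^\circ}$ networks. By Lemma~\ref{lem:calc}, all realizations of $\Psi_{t,\ell}$ and $\Gamma_{t,\ell}$ are networks with $\fs\le S_{t,\ell}$, where $S_{T,\ell}\le CB2^{\fa\ell}$ and
\begin{equation}\label{eq:rec}
S_{t,\ell}\le C\sum_{j=\max(\ell^\circ,0)}^\ell4^{\ell-j}(\ell-j+1)^2\,(S_{t+1,j}+B2^{\fa j}).
\end{equation}
Their depth is at most $C$ times the largest depth of the networks in Step 1. A point of $\D_n^d$ is an affine function of its digits, so Lemma~\ref{lem:derand} applies with $S=C(S_{t,L}+dn)$. It gives \eqref{eq:unif}, the assertion on depth, and
\begin{equation}\label{eq:total}
\size(\psi_{\eps,d,t})\le C(d^2nS_{t,L}+d^3n^2).
\end{equation}
Note that $n^2\le C\log(2d)^24^L$.

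\textbf{3. The choice $\ell^\circ=-1$.} Backward induction in \eqref{eq:rec} gives
\begin{equation}\label{eq:sizes}
S_{t,\ell}\le CB2^{\fa\ell}\quad\text{if }\fa>2,\qquad S_{t,\ell}\le CB(\ell+1)^{3(T-t)}4^\ell\quad\text{if }\fa\le2.
\end{equation}
The first case uses $\sum_i(i+1)^22^{(2-\fa)i}<\infty$. With \eqref{eq:L} and \eqref{eq:total}, this proves the theorem for $\fa\ge2$, and also the claim \eqref{eq:q}.

\textbf{4. Removing the logarithm when $\fa<2$.} Take $\ell^\circ=\lfloor\ell/D\rfloor-1$ and put $\gamma_t=(2-\fa)D^{t-T}$. Only indices $j\ge\ell/D-2$ occur in \eqref{eq:rec}, and for these $2^{-\gamma_{t+1}j}\le16\cdot2^{-\gamma_t\ell}$. Backward induction now gives
\[
S_{t,\ell}\le CB(\ell+1)^{3(T-t)}2^{(2-\gamma_t)\ell}.
\]
Finally, $(L+1)^{3T+1}2^{-\gamma_0L}\le C\gamma_0^{-3T-1}\le Cd^C$. So the right-hand side of \eqref{eq:total} is at most $Cd^C4^L$, and \eqref{eq:L} completes the proof.
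\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L2}]
The weight $\br x^k$ has $L^2(\rho^d)$-norm at most $Cd^{q/2}$. For $\fa\le2$, integrate \eqref{eq:unif} and rescale $\eps$. For $\fa>2$, Lemma~\ref{lem:ml} and Fubini's theorem give a realization of $\Psi_{t,L}$ with $L^2(\rho^d)$-error at most $CA^3d^{q/2}2^{-L}$. By \eqref{eq:sizes} its size is at most $CB2^{\fa L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deep}}\label{sec:deep}
A realization of \eqref{eq:ml} is a tree of about $N=\eps^{-2}$ simple computations. We evaluate it with about $N^{2/3}$ weights. The small subtrees are run many at a time inside single integers, by working modulo different primes. Only their sums are ever decoded. The remaining nodes are evaluated directly.

\begin{lemma}\label{lem:pack}
Let $P_1,\dots,P_I$ be programs on $\{0,1\}^m$ of width at most $\omega$. Suppose that each has length at most $D$ and that their total length is at most $S$, where $D\le S$. Partition them into $H$ classes. Then there is a network with
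\[
\fs\le(2m\omega\log_2(2S))^C\,(\sqrt{SD}+H)
\]
that outputs, for every $x\in\{0,1\}^m$, the sum of the $P_i(x)$ over each class.
\end{lemma}
\begin{proof}
\textbf{1. Arrangement.} Pad all lengths to powers of two, and let $w=\lceil\sqrt{S/D}\rceil$. For each length $\lambda$, list its $I_\lambda$ programs class by class. Write this list, column after column, into a table with $w$ columns and $\lceil I_\lambda/w\rceil$ rows. A \emph{group} consists of the programs in one table that share both class and column. Each table has at most $H+w$ groups, and the programs in a row belong to different groups.

Add empty groups until their number $G$ is a power of two. Then $G\le2S$ and $G\le C(H+w)\log(2S)$. Give the groups distinct primes $\mathsf p_g\in(S,(2S)^C)$. Let $s_g(x)\in[0,\mathsf p_g)$ be the sum of the outputs in group $g$. It suffices to compute all $s_g(x)$.

\textbf{2. Running one row.} Consider a row of programs of length $\lambda$, and let $\mathsf P$ be the product of their primes. Replace each step by $m$ steps, so that all programs read the same bit $x_{i_j}$ in step $j$. Represent states by unit vectors. Step $j$ of each program is then multiplication by one of two $0$--$1$ matrices, selected by $x_{i_j}$.

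By the Chinese remainder theorem there are matrices $\mathsf A_j^0,\mathsf A_j^1$ with entries in $\{0,\dots,\mathsf P-1\}$ that reduce modulo each $\mathsf p_g$ to the matrices of the program in the row with that prime. Similarly, choose a row vector $\mathsf o$ with such entries that reduces modulo $\mathsf p_g$ to $\mathsf P/\mathsf p_g$ times the output vector of that program. With $\mathsf e_1$ the first unit vector, the integer
\[
\mathsf X=\mathsf o\,\mathsf A_{m\lambda}^{x_{i_{m\lambda}}}\cdots\mathsf A_1^{x_{i_1}}\mathsf e_1\in[0,(\omega\mathsf P)^{m\lambda+1}]
\]
satisfies $\mathsf X\equiv P_i(x)\mathsf P/\mathsf p_{g(i)}\pmod{\mathsf p_{g(i)}}$ for each program $i$ in the row, where $g(i)$ is its group. Therefore
\[
\mathsf X/\mathsf P\equiv\sum_{i\text{ in the row}}P_i(x)/\mathsf p_{g(i)}\pmod1.
\]
For a bit $\xi$ and $y\in[0,y_0]$ we have $\xi y=\varrho(y-y_0(1-\xi))$. Thus $\mathsf X/\mathsf P$ is computed with $\fs\le Cm\lambda(\omega^2+m)$, however many programs the row contains.

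\textbf{3. One reduction for all rows.} Let $\Xi$ be the sum of $\mathsf X/\mathsf P$ over all rows of all tables. We have
\[
\sum_\lambda\lambda\lceil I_\lambda/w\rceil\le2S/w+4D\le6\sqrt{SD},
\]
so Lemma~\ref{lem:calc}(ii) computes $\Xi$ within the claimed size. Moreover, $\Xi$ is a multiple of $\tau=1/\prod_g\mathsf p_g$, and $\log_2(1+\Xi)\le CmDw\log(2S\omega)$. As $Dw\le2\sqrt{SD}$, Lemma~\ref{lem:calc}(iv) computes
\[
\{\Xi\}=\Big\{\sum_gs_g(x)/\mathsf p_g\Big\}
\]
within the claimed size as well.

\textbf{4. Decoding.} For a set $\mathcal G$ of groups let $\xi_{\mathcal G}=\{\sum_{g\in\mathcal G}s_g/\mathsf p_g\}$. Let $\mathcal G'$ be one half of $\mathcal G$. Choose an integer $0\le y<\prod_{g\in\mathcal G}\mathsf p_g$ that is congruent to $1$ modulo the primes of $\mathcal G'$ and to $0$ modulo the other primes of $\mathcal G$. Then $\xi_{\mathcal G'}=\{y\xi_{\mathcal G}\}$, and Lemma~\ref{lem:calc}(iv) computes this from $\xi_{\mathcal G}$ with $\fs\le C|\mathcal G|\log(2S)$.

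Halve all sets repeatedly, running the networks of each stage side by side with equal depth. Each of the $\log_2G$ stages costs $CG\log(2S)$. At the end we hold every $s_g/\mathsf p_g$.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $m\ge2$, and consider a rooted tree of height at most $T$ with $N\le2^m$ nodes. For $x\in\{0,1\}^m$ define the node values
\[
u_v(x)=\varphi_v\Big(x,\sum_{v'\text{ child of }v}u_{v'}(x)\Big)\in\{0,\dots,2^m-1\}.
\]
Suppose that each binary digit of each $\varphi_v$ is computed from $x$ and the digits of the sum by a program of width and length at most $m$. Then a network with $\fs\le m^CN^{2/3}$ computes the value of the root for all $x\in\{0,1\}^m$.
\end{proposition}
\begin{proof}
Let $N_v$ be the number of nodes in the subtree rooted at $v$. We first show that each digit of $u_v$ has a program of width $m^C$ and length $m^CN_v$.

The sum over the children is below $4^m$, so it is determined by its residues modulo the primes up to $Cm$. To compute one residue, run the programs for all digits of all children in turn, and keep the partial sum modulo the prime in the state. This multiplies the largest width by at most $Cm$ and adds the lengths. Now compose with the programs for recovering the sum from its residues and for $\varphi_v$. This multiplies width and length by $m^C$. Induction over the at most $T+1$ levels proves the assertion.

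We may assume $N>1$. Call $v$ \emph{heavy} if $N_v>N^{1/3}$, and \emph{light} otherwise. The root is heavy, as is the parent of any heavy node. Subtrees rooted at the same level are disjoint, so there are at most $(T+1)N^{2/3}$ heavy nodes.

Apply Lemma~\ref{lem:pack} to the digits of the light children of heavy nodes, with one class for each parent and digit position. The subtrees of these children are disjoint, so we may take
\[
S=m^CN,\qquad D=m^CN^{1/3},\qquad H\le m(T+1)N^{2/3}.
\]
A network with $\fs\le m^CN^{2/3}$ thus computes, for every heavy node, the sum of the values of its light children. Carrying $x$ alongside costs at most a further factor $Cm$.

Finally, evaluate the heavy nodes from the bottom up, one level at a time and in parallel within a level. At each node add the values of the heavy children, extract the digits of the sum by Lemma~\ref{lem:calc}(iv), and run the programs for $\varphi_v$ as matrix products. This takes $m^C$ layers, each with at most $m^CN^{2/3}$ non-zero parameters.
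\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Take $L$ and $n$ as in \eqref{eq:L} and \eqref{eq:n}, and let $[x]$ be a nearest point to $x$ in $\D_n^d$. Using the maps of Assumption~\ref{ass:bp} for time $t$, set for all $\ell\le L$
\[
F_{t,\ell}(x,y)=\tilde f([x],[y]),\qquad G_{t,\ell}(x)=\tilde g([x]),\qquad\ell^\circ=-1.
\]
Let $R\le R_\ell$ be as in \eqref{eq:F}. By \eqref{eq:fmod} with $\delta=\delta_\ell$ and \eqref{eq:n}, rounding the arguments changes $f_t$ by at most $(b/2+2cd^q)\delta_\ell R^p\le R$. Hence $\|f_t([x],[y])\|\le2R\le2^{n-1}$, and passing to $\tilde f$ adds an error of at most $\delta_\ell$. The total is at most $b\delta_\ell R^p$, which is \eqref{eq:F}. Condition \eqref{eq:G} follows in the same way from the Lipschitz property of $g_t$.

Fix the samples and unfold the recursion \eqref{eq:ml} for $\Psi_{t,L}$ or $\Gamma_{t,L}$. This gives a tree of height at most $T$, with one node besides the root for each summand $\pm N_{\ell-j}^{-1}H$. As in \eqref{eq:sizes}, it has $N\le C(L+1)^{3T}4^L$ nodes.

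The state at a node is obtained from $x\in\D_n^d$ by at most $T$ applications of maps $\tilde f$ with fixed second argument. Its value is obtained from this state and the sum over its children by evaluating $\tilde g$, clipping at integers, taking a maximum, and multiplying by a signed power of two. All values are therefore dyadic numbers with at most $Cn$ digits. Scale them by a common power of two and shift them to make them non-negative integers. Each node can subtract the known total shift of its children.

Proposition~\ref{prop:tree} now applies with $m=(2dn)^C$, after padding the input with dummy bits. So Lemma~\ref{lem:derand} applies with $S=(2dn)^C2^{4L/3}$, and \eqref{eq:L} gives the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} and Proposition~\ref{prop:levy}}\label{sec:lower}
For a scalar network put
\[
\capa(\psi)=(\size(\psi)+1)\min\{\size(\psi)+1,\dep(\psi),\bits(\psi)\}.
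\]

\begin{lemma}\label{lem:count}
Let $S\subset\R^d$ be finite, and let $I$ be a closed interval of length $\Delta\ge\delta>0$. Let $\mathcal F$ be a finite family of functions $S\to I$ with pairwise $L^2(S)$-distances above $3\delta$. Then there is $F\in\mathcal F$ such that every network $\psi$ with $\|\psi-F\|_{L^2(S)}\le\delta$ satisfies
\[
\log|\mathcal F|\le C\capa(\psi)\log\big(2d\capa(\psi)|S|\Delta/\delta\big).
\]
\end{lemma}
\begin{proof}
The \emph{pattern} of $\psi$ records which of the inequalities $\psi(x)>\min I+j\delta$ hold, for $x\in S$ and $0\le j\le\Delta/\delta$. There are $m\le2|S|\Delta/\delta$ such inequalities. After projection onto $I$, two networks with the same pattern differ by at most $\delta$ on $S$. They therefore cannot approximate different members of $\mathcal F$. It suffices to show that networks with $\capa\le P$ have at most $(2dPm)^{CP}$ patterns.

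Constant functions have at most $m+1$ patterns. In a non-constant network, repeatedly delete neurons with zero bias and no non-zero incoming weight. If the result has size $W$, it has at most $W$ neurons and depth $L\le W$. There are at most $(2dP)^{CP}$ choices for the layer widths and the positions of the non-zero parameters. Fix one. Then $W\bits(\psi)\le P$ or $WL\le P$. The first alternative leaves at most $2^{4P}$ networks.

For the second, we use Warren's bound \cite[Theorem 8.3]{AB}: for $N\ge W$ polynomials of degree at most $L$ in $W$ variables, the set of those that are positive takes at most $2(2eNL/W)^W$ values. Fix which neurons in the earlier layers are active at each point of $S$. The inputs to the next layer are then polynomials of degree at most $L$ in the parameters. Applying the bound with $N=Wm$ to each layer in turn gives at most $(CmW)^{WL}$ patterns.
\end{proof}

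Greedy selection and Hoeffding's inequality give a family $\mathcal H_n$ of at least $\exp(2^n/8)$ functions from a set of $2^n$ points to $\{0,1\}$, any two of which differ on at least a quarter of the points. Their $L^2$-distances are at least $1/2$. The next two lemmas place such a function in the law of the noise and in a network, respectively.

\begin{lemma}\label{lem:spectrum}
Let $n\ge4$ be even. There are symmetric probability measures $\mu_h$, $h\in\mathcal H_{n-2}$, on $\{\pm1\}^n$ such that the functions $F_h(z)=\int|z\cdot v|\,\mu_h(dv)$ have pairwise distances at least $2^{-n/2}/(2n^2)$ in $L^2(\{\pm1\}^n)$.
\end{lemma}
\begin{proof}
Let $\tilde h(v)=v_1v_2\,h(v_2v_3,\dots,v_2v_n)$ and $\mu_h(\{v\})=2^{-n}(1+\tilde h(v))$. The function $\tilde h$ is even in $v$ and odd in $v_1$. So $\mu_h$ is a symmetric probability measure, and the Fourier--Walsh coefficients of $\tilde h$ are supported on sets $J\ni1$ of even size. The map $h\mapsto\tilde h$ preserves $L^2$-distances, and $F_h$ is the convolution of $1+\tilde h$ with the kernel $|v_1+\dots+v_n|$.

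The discrete derivative of this kernel in $v_1$ is the majority function $\operatorname{sign}(v_2+\dots+v_n)$. Write $n=2r+2$ and $|J|=2j+2$. By the formula for the coefficients of majority \cite[Theorem 5.19]{OD}, the coefficient of the kernel at $J$ has absolute value
\[
\binom rj\binom{2r}{2j}^{-1}4^{-r}\binom{2r}r.
\]
Vandermonde's identity and log-concavity give $\binom{2r}{2j}\le(r+1)\binom rj^2$. The display is thus at least $2^{-r}/((r+1)(2r+1))\ge2^{-n/2}/n^2$. Parseval's identity completes the proof.
\end{proof}

\begin{lemma}\label{lem:mem}
For $h\colon\{0,1\}^n\to\{0,1\}$ let $\mathcal B_h(z)=\sum_vh(v)\varrho(1-4\|z-v\|_{\ell^1})$. This function extends $h$, takes values in $[0,1]$ and is $4\sqrt n$-Lipschitz. It is realized by a network of depth $3$ and size $Cn2^n$, and by a network of size $Cn2^{n/2}$.
\end{lemma}
\begin{proof}
The summands have disjoint supports, so only the last claim needs proof. Split a Boolean input as $z=(z',z'')$, where $z''$ has $\lfloor n/2\rfloor$ entries, and let $\iota(z'')$ be the integer with digits $z''$. Compute the integer
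\[
y=\sum_{v'}\varrho(1-\|z'-v'\|_{\ell^1})\sum_{v''}h(v',v'')2^{\iota(v'')},
\]
in which the inner sums are constants. Extract its digits $y_i$ successively, as in Lemma~\ref{lem:calc}(iv), and accumulate $\sum_i\varrho(y_i-|\iota(z'')-i|)=h(z)$. This last stage has bounded width and depth $C2^{n/2}$.

Precede the network by $z_i\mapsto\varrho(2z_i-\frac12)-\varrho(2z_i-\frac32)$ and call the result $\phi$. It equals $h(v)$ within $\ell^1$-distance $1/4$ of each vertex $v$. Hence
\[
\mathcal B_h(z)=\min\Big\{\varrho(\phi(z)),\ \varrho\Big(1-4\sum_i\min(|z_i|,|z_i-1|)\Big)\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{1. Reduction.} We construct three models. In each there are, for infinitely many $d$, an integer $n\in[d/2,d]$, a time $t$ and an accuracy $\hat\eps_d\ge2^{-\gamma n}/(Cd^C)$ such that
\begin{equation}\label{eq:hard}
\|V_d(t,\cdot)-\psi\|_{L^2(\rho^d)}\le\hat\eps_d\quad\Longrightarrow\quad\capa(\psi)\ge2^n/(Cd).
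\end{equation}
In the remaining dimensions we take trivial data. At accuracy $\hat\eps_d$, a family with exponent $\fr$ has size at most $2^{\gamma n\fr}$ times a polynomial in $d$. So \eqref{eq:hard} forces $\fr\ge1/(2\gamma)$. It forces $\fr\ge1/\gamma$ if the family has polylogarithmic depth or precision.

\textbf{2. Information in the noise.} Let $d=n\ge4$ be even, $f^d_t(x,y)=x-y$ and $Y^d_t\sim\mu_h$. Let $g_d(T,x)=|\,\|x\|_{\ell^1}-d\,|$ and $g_d(t,\cdot)=0$ for $t<T$. These maps are networks of bounded depth and size $Cd$, and the assumptions hold for any choice of the parameters. On $\{\pm1\}^n$ we have $V_d(T-1,\cdot)=F_h$. Let $\rho^d$ be uniform on this set. Lemmas~\ref{lem:count} and \ref{lem:spectrum} provide $h$ for which \eqref{eq:hard} holds with $\hat\eps_d=2^{-n/2}/(10n^2)$. Thus $\gamma=1/2$. This proves (i) if $\fa\le1$, and (ii) if $\fa\le2$.

In the other cases put $\eps_d=2^{-\gamma n}$, where $\gamma=1/(2\fa)$ for (i) and $\gamma=1/\fa$ for (ii). By Lemma~\ref{lem:mem}, each $\mathcal B_h$ has a network of size $Cn\eps_d^{-\fa}$, of depth $3$ in case (ii). It remains to obtain \eqref{eq:hard} with $\hat\eps_d=\eps_d/10$. We take $Y^d_t=0$.

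\textbf{3. The case $\fa=\alpha'$.} Let $d=n$, $f^d_t(x,y)=x$ and $g_d(t,\cdot)=\eps_d\mathcal B_h$. Assumption~\ref{ass:g} holds if we use the exact network for $\eps\le\eps_d$ and the zero network otherwise. Here $V_d=g_d$. Take $\rho^d$ uniform on $\{0,1\}^n$, and apply Lemma~\ref{lem:count} to $\eps_d\mathcal H_n$ with $\delta=\eps_d/10$.

\textbf{4. The case $\fa=\alpha\Lambda$.} The first transition will write a faint copy of $h$, which the later ones amplify. Choose $s\in\{0,1\}$ with $e_{T-1}(s)=\Lambda$, and set
\[
R=\eps_d^{-s/(k-1)},\qquad\xi_j=\eps_d^{\sigma_j(s)}R^p,\qquad\vartheta_j=\eps_d^{e_j(s)}=\min\{\xi_jR^{-p},R^{-1/\beta}\}.
\]
Then $\xi_{j+1}=\xi_j\vartheta_j^\zeta\le\xi_0=\eps_dR^k\le R$ and $\vartheta_{T-1}^{-\alpha}=\eps_d^{-\fa}$. Let $d=n+2$ and write $x=(z,u,v)\in\R^n\times\R\times\R$. Define $g_d(t,x)=v$ and $f^d_{T-1-j}(x,y)=(0,u,m_j(x))$, where
\begin{align*}
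m_{T-1}(x)&=\min\{\xi_{T-1}\mathcal B_h(z/R),\ \varrho(u-R)\},\\
m_j(x)&=\min\{\vartheta_j^{-\zeta}\varrho(v),\ \xi_j,\ \varrho(u-R)\},\qquad j<T-1.
\end{align*}

We check Assumption~\ref{ass:X}. The moment bound holds since $\|f^d_t(x,y)\|\le2\|x\|$. For $\eps\le\vartheta_j$ use the exact network for $f^d_{T-1-j}$. It has size at most $Cd\eps^{-\alpha}$ and Lipschitz constant at most $C\sqrt d\,\eps^{-\zeta}$. For $\eps>\vartheta_j$ use the map $(0,u,0)$, whose error is at most $\xi_j1_{\{u>R\}}$. If $\vartheta_j=\xi_jR^{-p}$, this error is at most $\eps\|x\|^p$. If $\vartheta_j=R^{-1/\beta}$, then $\eps^{-\beta}<R$, so the error vanishes on the required cube.

Let $S=\{(Rz,2R,0):z\in\{0,1\}^n\}$. For the chain started at such a point, the last coordinate at time $T-j\ge1$ is $\xi_jh(z)$. Hence $V_d(0,(Rz,2R,0))=\xi_0h(z)$. Let $\rho^d$ spread the mass $R^{-2k}$ uniformly over $S$ and place the rest at the origin. Its moment of order $2k$ is at most $(n+4)^k$. An $L^2(\rho^d)$-error of $\eps_d/10$ implies an $L^2(S)$-error of at most $\xi_0/10$. Lemma~\ref{lem:count}, applied to $\xi_0\mathcal H_n$, now provides $h$ for which \eqref{eq:hard} holds.
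\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levy}]
Let $d=2n$ with $n\ge4$ even; in other dimensions take constant prices. All prices decay at rate $3$. At the jumps of a Poisson process of rate $1$, the price vector is multiplied componentwise by $(4+v,4-v)\in\{3,5\}^d$, with independent $v\sim\mu_h$. Since $\mu_h$ is symmetric, the prices are martingales. Each moment of their one-period returns is bounded uniformly in $d$.

For $z\in\{\pm1\}^n$, start at time $T-1$ from $x(z)=e^3(1+z/2,1-z/2)$, where the payoff is zero. At time $T$ the average price is $1$ if there was no jump, $4+z\cdot v/d$ after one jump, and at least $9$ after more. Consequently
\[
V_d(T-1,x(z))=e^{-1}\Big(3+\frac{F_h(z)}{2d}\Big).
\]
Let $\rho^d$ be uniform on the points $x(z)$. Lemmas~\ref{lem:count} and \ref{lem:spectrum} provide $h$ for which \eqref{eq:hard} holds with $\gamma=1/2$. Step 1 of the preceding proof gives both assertions.
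\end{proof}

\end{document}
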